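# On Testing for External Fields in the Critical Ising Model in Dimensions Two and Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing for a nonnegative external field in the nearest neighbor Ising model at its critical temperature, in dimensions two and three. For an arbitrary class of alternatives we bound the minimax risk above and below in terms of a single functional, evaluated at two constant multiples of the sample size. The functional is that of an independent sequence model with one coordinate per dyadic box. In dimension three we deduce that the rate predicted by Mukherjee and Ray for dense signals is correct, while its sparse analogue is wrong by a polynomial factor. The key estimate is a quasi-multiplicativity bound for crossing an annulus. The results hold on the torus, and in a free box for signals away from the boundary. In dimension three they use a bubble bound and a one-arm bound from recent preprints.

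## 1. Introduction

A ferromagnetic Ising model with external field $\mu$ is the law
$$
\mathbb P_\mu(\sigma)\propto\exp\Big(\tfrac\beta2\sigma^\top Q\sigma+\mu\cdot\sigma\Big),\qquad \sigma\in\{\pm1\}^n,
$$
where $\beta>0$ and $Q$ is symmetric with nonnegative entries and zero diagonal. We take $\beta$ and $Q$ as known, observe $m$ independent samples, and test
$$
H_0:\mu=0\qquad\text{vs}\qquad H_1:\mu\in\mathcal F,
$$
for a class $\mathcal F\subset[0,\infty)^n$. The minimax risk over $\{0,1\}$-valued tests $T$ is
$$
\mathrm{Risk}_m(\mathcal F)=\inf_T\Big\{\mathbb P_0^{\otimes m}(T=1)+\sup_{\mu\in\mathcal F}\mathbb P_\mu^{\otimes m}(T=0)\Big\}.
$$
The most studied case is $m=1$ with $\mathcal F=\Xi(s,A)$, the fields having exactly $s$ nonzero coordinates, each at least $A$. The closest earlier results are as follows.

- Mukherjee, Mukherjee and Yuan [17] showed that in the Curie–Weiss model the threshold for $s\tanh A$ falls from $\sqrt n$ to $n^{1/4}$ at the critical point.
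- Mukherjee and Ray [18] obtained the threshold $\sqrt n$ under a bounded susceptibility assumption, their Condition (D). They also covered lattices at high temperature and in the plus phase. At the critical point they gave a heuristic for $s=n$. In dimensions two and three it predicts detection at $A\approx n^{-\delta/(\delta+1)}$, where $\delta$ is the exponent of the critical isotherm.
- Deb et al. [6] and Bhattacharya, Mukherjee and Ray [5] treated structured supports, on lattices only away from criticality. The second paper lists the critical lattice as an open problem.

Two questions are left open by this work.

- What determines whether a given class of fields can be detected at the critical point?
- Does the heuristic of [18] give the minimax rate in dimension three, where there is no exact solution?

Our results can be summarized as follows.

(I) We give conditions on a general ferromagnet under which the second moment method is sharp for every class, up to a constant factor in the sample size (Theorem 1).

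(II) We verify these conditions at the critical point in dimensions two and three (Theorem 2). This is the main result. It answers the first question with no assumption on the shape or size of the alternatives.

(III) In dimension three we confirm the predicted dense rate. For sparse signals the threshold exceeds the corresponding prediction by $(n/s)^{\Theta(1/m)}$ (Theorem 3).

(IV) Both (II) and (III) rest on a bound of the correct order for the influence of a distant boundary on an arbitrary local field (Proposition 2).

### 1.1 Organization

Section 2 states the results, first for general graphs and then for lattices. Section 3 collects the inequalities we use. Section 4 contains the proofs.

### 1.2 Notation

Write $\langle\cdot\rangle_h$ for expectation in the field $h$, and omit $h$ when it is zero. Set
$$
G(x,y)=\langle\sigma_x\sigma_y\rangle,\quad M_x(h)=\langle\sigma_x\rangle_h,\quad F(h)=\log\langle e^{h\cdot\sigma}\rangle,
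$$
$$
I(\mu,\mu')=F(\mu+\mu')-F(\mu)-F(\mu').
$$
On $\mathbb Z^d$ these symbols refer to the infinite volume critical state, the limit of free boxes. We write $G_\Lambda$ and $I_\Lambda$ for the observed finite model.

Let $|x|$ be the maximum norm, $\Lambda_r(x)=\{z:|z-x|\le r\}$, and $g(r)=G(0,\lfloor r\rfloor e_1)$. Constants $c,C$ depend only on $d$ unless stated otherwise. Priors are finitely supported. Inside an expectation, $\mu$ and $\mu'$ are independent draws from the prior.

## 2. Main Results

### 2.1 General Graphs

The $\chi^2$ divergence between a mixture of alternatives and the null satisfies $1+\chi^2=\mathbb Ee^{mI(\mu,\mu')}$. This gives the usual lower bounds
$$
\mathrm{Risk}_m\ge\frac1{2(1+\chi^2)},\qquad \mathrm{Risk}_m\ge1-\tfrac12\sqrt{\chi^2}.\tag{2.1}
$$
The following structure yields a converse.

**Definition 1.** Let $\mathcal D$ be a finite set. A map $\mu\mapsto\theta(\mu)\in[0,C_0]^{\mathcal D}$ is a *profile* with constant $C_0\ge1$ if the following hold for all fields under consideration.

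(P1) There is a matrix $\Gamma$ of operator norm at most $C_0$ such that $I(\mu,\mu')\le\theta(\mu)\cdot\Gamma\theta(\mu')$.

(P2) $\mathcal D$ splits into at most $C_0$ color classes. For each class one can compute signs $(\xi_B)$, indexed by that class, from one sample and auxiliary randomness. Under $\mathbb P_0$ the signs are independent and uniform. Under $\mathbb P_\mu$ they stochastically dominate independent signs with means $\theta_B(\mu)/(2C_0)$.

Given a profile, put
$$
\Psi(\lambda)=\inf_{\text{priors on }\mathcal F}\ \mathbb E\exp\big(\lambda\,\theta(\mu)\cdot\theta(\mu')\big).
$$
Then $\Psi(\lambda)-1$ is the smallest $\chi^2$ divergence in the Gaussian sequence model with mean $\sqrt\lambda\,\theta(\mu)$. Overlap moments of this kind are standard lower bounds for independent data [1].

**Theorem 1.** *If $\theta$ is a profile, there are $c,C>0$, depending only on $C_0$, such that for every class $\mathcal F$ and every $m\ge1$,*
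$$
\frac1{2\Psi(C_0m)}\le\mathrm{Risk}_m(\mathcal F)\le\frac{C}{\Psi(cm)^{1/4}}.\tag{2.2}
$$

We make two comments.

(i) Jensen's inequality gives $\Psi(k\lambda)\ge\Psi(\lambda)^k$ for $k\ge1$. So the number of samples needed for risk $1/10$ is comparable to $\max\big(1,\sup\{\lambda:\Psi(\lambda)\le2\}\big)$.

(ii) For fixed $\beta$, Condition (D) of [18] says that $Q$ and $G$ have bounded row sums. Then $\theta_i=\tanh\mu_i$ is a profile. Indeed, (P1) holds with $\Gamma=G$ by (3.1) below. For (P2), reveal the spins one at a time, and let $b_i$ be the null conditional mean of $\sigma_i$. It is bounded away from $\pm1$, and the field raises it by at least $(1-b_i^2)\theta_i/2$. Take $\xi_i$ with conditional mean $(\sigma_i-b_i)/2$.

At criticality the susceptibility is infinite, and (P1) needs a different tool. For $f\ge0$ on a vertex set $S$, define
$$
\|f\|_S=\sup\big\{w\cdot f:\ w\ge0\text{ supported on }S,\ w\cdot Gw\le1\big\}.
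$$
Thus $\|M(\mu)\|_S$ is the best signal-to-noise ratio of a nonnegative linear statistic on $S$. Also let
$$
p(\mu,\mu')=\frac{\langle\sinh(\mu\cdot\sigma)\sinh(\mu'\cdot\sigma)\rangle}{\langle\cosh(\mu\cdot\sigma)\cosh(\mu'\cdot\sigma)\rangle}.
$$

**Proposition 1.** *In a finite ferromagnet, let $\mu,\mu'\ge0$ vanish on $S$, and suppose every path between their supports meets $S$.*

1. *If $S$ is the disjoint union of sets $S_i$ with $a_i=\|M(\mu+\mu')\|_{S_i}<1/8$, then $I(\mu,\mu')\le\sum_ia_i^2$.*
2. *If $a=\|M(\mu)\|_S$ and $a'=\|M(\mu')\|_S$ are less than $1/20$, then $p(\mu,\mu')\le6aa'$.*

Part 1 is a form of the surface argument of Li, Mei and Xia [13, Proposition 3.1 and Lemma 4.1]. The idea of cancelling the bias on a separating layer, and then changing couplings with the means held fixed, is taken from them. We include a full proof. The additional step is the bilinear bound of part 2, which stays sharp when one field is much weaker than the other on $S$.

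### 2.2 Nearest Neighbor Interactions at the Critical Temperature

Let $d\in\{2,3\}$, let $L$ be a power of two, and put $\Lambda=\{0,\dots,L-1\}^d$ and $n=L^d$. Take $\beta=\beta_c(d)$ and let $Q$ be the nearest neighbor adjacency matrix. All fields are supported in a set $V$, and we allow two settings:

- periodic boundary conditions, with $V=\Lambda$ and distances measured on the torus;
- free boundary conditions, with $V=\Lambda\cap[L/4,3L/4)^d$.

In dimension three, everything below uses the two estimates quoted from preprints in Lemma 2.

#### 2.2.1 Arbitrary Classes of Alternatives

A dyadic box of side $r=2^j$ is $B=x_B+\{0,\dots,r-1\}^d$ with $x_B\in r\mathbb Z^d$. For $r\ge2$ we attach to it a nearby flat patch, a normalized spin sum and a mean:
$$
T_B=x_B+\{5r/2\}\times\{0,\dots,r-1\}^{d-1},\qquad
Y_B=\frac{\sum_{y\in T_B}\sigma_y}{r^{d-1}\sqrt{g(r)}},\qquad
\theta_B(\mu)=\langle Y_B\rangle_{\mu1_B}.
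$$
So $\theta_B(\mu)$ is the magnetization that the part of $\mu$ inside $B$ produces next to $B$, in units of the critical fluctuation. Let $\mathcal D$ be the set of dyadic boxes in $V$ with side between $2$ and $r_*=L/K_*$. Here $K_*$ is a sufficiently large power of two depending only on $d$.

**Theorem 2.** *Let $d\in\{2,3\}$ and $L\ge2K_*$. Then $\theta=(\theta_B)_{B\in\mathcal D}$ is a profile with a constant depending only on $d$. Hence (2.2) holds for every $m\ge1$ and every class of nonnegative fields supported in $V$, with constants depending only on $d$.*

Thus the critical model behaves, for testing purposes, like independent observations indexed by dyadic boxes. The map $\mu\mapsto\theta(\mu)$ is nonlinear, because each coordinate saturates at a constant. No logarithmic factor is lost, and Theorem 3 shows that such a factor in $m$ would change the rate polynomially.

Let $\langle\cdot\rangle_R^+$ be the measure on $\Lambda_R(x_B)$ with plus spins outside.

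**Proposition 2.** *There is $K=K(d)$ such that, for every dyadic box $B$ of side $r\ge2$, every $\mu\ge0$ supported in $B$ and every integer $R\ge Kr$,*
$$
p_R(\mu):=\frac{\langle\sinh(\mu\cdot\sigma)\rangle^+_R}{\langle\cosh(\mu\cdot\sigma)\rangle^+_R}\le C\,\theta_B(\mu)\sqrt{\frac{g(R)}{g(r)}}\le\frac12 .
$$

As $\mu\to\infty$ on $B$, $p_R(\mu)$ tends to the FK probability that the wired box $B$ is joined to the separately wired boundary. This probability is therefore at most $C\sqrt{g(R)/g(r)}$, which is the difficult half of quasi-multiplicativity for one arm. In the plane it follows from gluing open circuits. That argument is unavailable in dimension three, and we have not seen the bound stated there.

#### 2.2.2 Sparse Signals in Dimension Three

The total spin has null standard deviation of order $n\sqrt{g(L)}$. To first order, a field in $\Xi(s,A)$ shifts it by $sAn\,g(L)$. The reasoning of [18] therefore suggests the threshold $s\tanh A\asymp g(L)^{-1/2}$.

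**Theorem 3.** *Let $d=3$, and restrict $\Xi(s,A)$ to supports in $V$. There are absolute constants $c,C>0$ such that, for each fixed $m\ge1$ and $n\to\infty$:*

1. *if $s\tanh A\ll g(L)^{-1/2}(n/s)^{c/m}$, then $\mathrm{Risk}_m\to1$;*
2. *if $s\tanh A\gg g(L)^{-1/2}(n/s)^{C/m}$, then $\mathrm{Risk}_m\to0$.*

For $s\asymp n$ the threshold is exactly of order $A\asymp1/(n\sqrt{g(L)})$. If the two-point exponent $\eta$ exists, this is $n^{-\delta/(\delta+1)+o(1)}$ by [13, Corollary 1.2], as predicted in [18]. For $s\le n^{1-\epsilon}$, the predicted threshold is too small by a power of $n$, for every fixed number of samples. The hidden signals are random Cantor sets, which saturate $\theta_B$ at a positive fraction of scales.

We do not determine the exact power of $n/s$. We also do not treat signals near a free boundary, or dimensions $d\ge4$.

## 3. Technical Background

**Lemma 1.** *The following hold in every finite ferromagnet.*

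1. *(GKS and FKG [10].) For $h\ge0$, correlations of products of spins are nonnegative, positively associated, and nondecreasing in the couplings and in $h$. For any $h$, increasing functions are positively correlated, and $\mathbb P_h$ increases stochastically with $h$.*
2. *(GHS [11].) For $h\ge0$, third cumulants of spins are nonpositive.*
3. *(Ding, Song and Sun [7, Theorem 1.1 and Corollary 1.3].) For any real $h$ and $\mu\ge0$,*
$$\mathrm{Cov}_h(\sigma_x,\sigma_y)\le G(x,y),\qquad M_x(h+\mu)-M_x(h)\le2M_x(\mu/2).$$
4. *(Aizenman [2].) The zero-field fourth cumulant satisfies $|U_4(x_1,x_2,x_3,x_4)|\le2G(x_1,x_2)G(x_3,x_4)$.*

By GHS, covariances decrease in $h\ge0$. Hence $F(\mu)\le\frac12\mu\cdot G\mu$, and $M$ is subadditive on nonnegative fields. Also $\partial_{\mu_x}I=M_x(\mu+\mu')-M_x(\mu)$ is nonnegative and nonincreasing in $\mu$. So $I$ is nondecreasing and subadditive in each argument. Splitting both fields into single sites gives
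$$
I(\mu,\mu')\le\sum_{x,y}\log\big(1+\tanh\mu_x\tanh\mu'_y\,G(x,y)\big).\tag{3.1}
$$

Let $\pi_+(r)$ be the magnetization at the center of $\Lambda_r(0)$ with plus boundary conditions.

**Lemma 2.** *At $\beta_c$, for $d\in\{2,3\}$ and $1\le r\le R$, we have $G(0,x)\asymp g(|x|)$ and*
$$
\pi_+(r)\le C\sqrt{g(r)},\qquad\sum_{k\le r}k^{d-2}g(k)\le Cr^{d-1}g(r),\tag{3.2}
$$
$$
c\,(r/R)^{d-1}\le g(R)/g(r)\le C\,(r/R)^{\alpha},\tag{3.3}
$$
*where $\alpha=1/4$ for $d=2$ and $\alpha=1$ for $d=3$.*

*Proof.* The function $g$ is nonincreasing and $g(\|x\|_1)\le G(0,x)\le g(|x|)$ [15]. For $d=2$ use $g(r)\asymp r^{-1/4}$ [20] and $\pi_+(r)\asymp r^{-1/8}$ [8].

For $d=3$ we quote two results from preprints. The first is the bubble bound
$$
\sum_{|x|\le r}G(0,x)^2\le Cr^3g(r)^2 .
$$
It is stated as (UB) in [13], where it is credited to Huang, with a further reference to Chang, Liu, Ma and Xu. The second is $\pi_+(r)\asymp\sqrt{g(r)}$, which [13, Proposition 1.3] deduces from it.

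The bubble bound gives $\sum_{k\le r}k^2g(k)^2\le Cr^3g(r)^2$, and Cauchy–Schwarz gives the sum in (3.2). That sum bound implies the left inequality of (3.3). It also implies $\chi_r:=\sum_{|x|\le r}G(0,x)\asymp r^3g(r)$. The right inequality now follows from the sliding-scale infrared bound $\chi_R/R^2\le C\chi_r/r^2$ [3, Theorem 5.6]. ∎

We record some consequences.

- If a field vanishes on $\Lambda_\rho(z)$, then $M_z\le C\sqrt{g(\rho)}$. In particular $\theta_B\le C$.
- If $S$ has diameter at most $\rho$, then $\|f\|_S\le Cg(\rho)^{-1/2}\max_Sf$.
- By (3.2), $\langle Y_B^2\rangle\le C$.
- By (3.3), $\sum_{0<|v|\le k}g(|v|\rho)\le Ck^dg(k\rho)$.
- Conditioning outside two disjoint boxes gives $G_\Lambda(x,y)\le Cg(|x-y|)$ for $x,y\in V$.

**Lemma 3.** *If $|h|\le h'$ coordinatewise, then $\mathrm{Cov}_h(\sigma_x,\sigma_y)\ge\mathrm{Cov}_{h'}(\sigma_x,\sigma_y)$.*

*Proof.* This is the four-replica argument of Ellis and Monroe [9]. Take independent $\sigma^1,\sigma^2$ with field $h'$ and $\sigma^3,\sigma^4$ with field $h$. Put $q=\sigma^1+\sigma^2$, $t=\sigma^1-\sigma^2$, $q'=\sigma^3+\sigma^4$ and $t'=\sigma^3-\sigma^4$.

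In the variables $a=q+q'$, $b=q-q'$, $e=t'+t$, $f=t'-t$ the couplings are ferromagnetic. The field term is $\frac12(h'+h)\cdot a+\frac12(h'-h)\cdot b$.

By symmetry, a single-site moment under the uniform law vanishes unless its four exponents have equal parity. Since $abef=(q^2-q'^2)^2\ge0$, all these moments are nonnegative. Expanding the exponential shows that every monomial has nonnegative expectation. The difference of the covariances is $\frac14\mathbb E[e_xf_y+f_xe_y]$. ∎

**Lemma 4.** *If $\mu\ge0$ is supported in a dyadic box $B$ of side $r\ge2$ and $|z-x_B|\ge8dr$, then $M_z(\mu)\le\sqrt{g(r)}\,\theta_B(\mu)$.*

*Proof.* Take $x_B=0$. The Messager–Miracle-Solé inequality ([15]; see [3, Section 5]) states that $\langle\sigma_A\sigma_y\rangle\ge\langle\sigma_A\sigma_{\bar y}\rangle$. Here $\bar y$ is the reflection of $y$ in an axis or diagonal lattice plane, and $A$ and $y$ lie on the same closed side. Expanding $e^{\mu\cdot\sigma}$, we see that reflecting a point to the side containing $\Lambda_r(0)$ does not decrease $M$.

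It suffices to move $z$ to any $y\in\Lambda_{3r}(0)$ by such reflections. By symmetry assume $z_1=|z|$. Treat each $i\ge2$ in turn.

- If $|z_i|\ge5r$, reflect in $x_i=(z_i+y_i)/2$.
- Otherwise, if $z_i\ne y_i$, let $\varepsilon=\mathrm{sign}(y_i-z_i)$ and reflect in $x_1-\varepsilon x_i=z_1-\varepsilon y_i$. This sets the $i$th coordinate to $y_i$ and lowers $z_1$ by at most $8r$.

Throughout, $z_1\ge5r$, so $\Lambda_r(0)$ is on the required side. A last axis reflection sets the first coordinate to $y_1$. ∎

**Lemma 5.** *For $\nu\ge0$,*
$$
M_y(\nu)\ge\sum_x\nu_xG(x,y)-\tfrac16\sum_{x_1,x_2,x_3}\nu_{x_1}\nu_{x_2}\nu_{x_3}|U_4(y,x_1,x_2,x_3)|.
$$

*Proof.* Work in finite volume and put $f(z)=M_y(z\nu)$. By the Lee–Yang theorem [12], $\cosh\zeta+f(z)\sinh\zeta\ne0$ when $z$ and $\zeta$ have positive real parts. Hence $\mathrm{Re}f\ge0$ on the right half-plane.

The function $f$ is odd, meromorphic and analytic at $0$. Its Nevanlinna representation is therefore
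$$
f(z)=c_0z+\sum_k\frac{c_kz}{z^2+\omega_k^2},\qquad c_k\ge0,\ \omega_k>0.
$$
Since $(1+\omega^2)^{-1}\ge\omega^{-2}-\omega^{-4}$, we get $f(1)\ge f'(0)+f'''(0)/6$. ∎

**Lemma 6** (Reverse hypercontractivity [16]). *On a finite product probability space, let $\mathcal T$ be the tensor product of the operators $\frac14\mathrm{Id}+\frac34\mathbb E$. Then $\|\mathcal Tf\|_{-1}\ge\|f\|_{1/2}$ for $f\ge0$. In particular, $\mathbb E[1/\mathcal T1_{\mathcal A}]\le\mathbb P(\mathcal A)^{-2}$.*

## 4. Proofs of Main Results

### 4.1 Proof of Theorem 1

Write $\theta=\theta(\mu)$ and $\theta'=\theta(\mu')$. With $t_k=\mathbb E\theta^{\otimes k}$,
$$
\mathbb E(\theta\cdot\Gamma\theta')^k=t_k\cdot\Gamma^{\otimes k}t_k\le C_0^k\|t_k\|^2=C_0^k\,\mathbb E(\theta\cdot\theta')^k .
$$
Summing the exponential series and using (P1) and (2.1) gives the lower bound.

For the upper bound we use reverse hypercontractivity to strengthen a converse, a device of Liu, van Handel and Verdú [14].

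**Step 1: independent signs.** For a vector $u$ with entries in $[0,\frac12]$, let $\mathbb Q_u$ be the law of independent signs with means $u$. Its density with respect to $\mathbb Q_0$ is $L_u(\xi)=\prod_i(1+u_i\xi_i)$.

Suppose a prior $\Pi'$ and a set $\mathcal A$ satisfy $\int L_u\,d\Pi'\le K'$ on $\mathcal A$, and $\mathbb Q_u(\mathcal A)\ge\epsilon$ on the support of $\Pi'$. We claim that
$$
\mathbb Ee^{u\cdot u'/98}\le K'\epsilon^{-2}.\tag{4.1}
$$

Obtain $\zeta$ from $\xi$ by keeping each coordinate with probability $1/7$ and otherwise replacing it by a uniform sign. If $\xi\sim\mathbb Q_u$, then $\zeta\sim\mathbb Q_{u/7}$. Let $\phi_u(\zeta)=\mathbb Q_u(\xi\in\mathcal A\mid\zeta)$.

The conditional law of $\xi_i$ given $\zeta_i$ has density
$$
\frac{1+\xi_i\zeta_i/7}{1+u_i\zeta_i/7}\ge\frac34
$$
with respect to its marginal. It is thus $\frac34$ times the marginal plus $\frac14$ times a Markov kernel, and this kernel maps the law of $\zeta_i$ to that of $\xi_i$. Hence $\phi_u=\mathcal S\mathcal T1_{\mathcal A}$, with $\mathcal T$ as in Lemma 6 and $\mathcal S$ a kernel mapping $\mathbb Q_{u/7}$ to $\mathbb Q_u$. Jensen's inequality and Lemma 6 give
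$$
\mathbb E_{\mathbb Q_{u/7}}[1/\phi_u]\le\epsilon^{-2}.
$$

By Bayes' formula, $L_{u/7}\phi_u=\mathbb E_{\mathbb Q_0}[L_u1_{\mathcal A}\mid\zeta]$, so $\int L_{u/7}\phi_u\,d\Pi'\le K'$. Cauchy–Schwarz yields
$$
\Big(\int L_{u/7}\,d\Pi'\Big)^2\le K'\int\frac{L_{u/7}}{\phi_u}\,d\Pi'.
$$
Integrating against $\mathbb Q_0$ gives $\mathbb E\prod_i(1+u_iu_i'/49)\le K'\epsilon^{-2}$, which implies (4.1).

**Step 2: the test.** Fix a prior $\Pi$ on $\mathcal F$ and $\epsilon\in(0,1)$. Let $N\le C_0$ be the number of colors. For a color $j$, collect the signs from all $m$ samples in a vector $\xi^j$. Let $u^j(\mu)$ list the corresponding means $\theta_B(\mu)/(2C_0)$, and put $L^j=\int L_{u^j(\mu)}\,d\Pi$.

Reject if $L^j(\xi^j)>N/\epsilon$ for some $j$. By Markov's inequality the type I error is at most $\epsilon$.

Suppose the $\Pi$-average type II error is at least $2\epsilon$. Then the set of $\mu$ accepted with probability at least $\epsilon$ has mass at least $\epsilon$. Let $\Pi'$ be $\Pi$ conditioned on this set.

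The set $\mathcal A_j=\{L^j\le N/\epsilon\}$ is decreasing. By (P2), $\mathbb Q_{u^j(\mu)}(\mathcal A_j)\ge\epsilon$ on the support of $\Pi'$. So (4.1) applies to each color with $K'=N/\epsilon^2$. Hölder's inequality over the colors gives
$$
\Psi(cm)\le N\epsilon^{-4},\qquad c=1/(392C_0^3).
$$

Consequently, if $\Psi(cm)>N\epsilon^{-4}$, every prior has Bayes risk at most $3\epsilon$. The sample space is finite, so the minimax theorem gives a randomized test with worst case risk at most $3\epsilon$. Thresholding it at $1/2$ at most doubles the risk. ∎

### 4.2 Proof of Proposition 1

**Part 1.** Put $\nu=\mu+\mu'$. Throughout, $w\ge0$ is supported on $S$. We first show that
$$
\min_wF(\nu-w)\le F(\mu)+F(\mu').\tag{4.2}
$$

Let the couplings $J=(J_e)$ on edges touching $S$ vary between zero and their original values. Set $D(J)=\min_wF_J(\nu-w)$. The minimized function is strictly convex and coercive, so the minimizer is unique and $D$ is differentiable.

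Let $M_z$ denote the means at the minimizer. For $z\in S$, optimality gives $M_z\le0$, with equality if $w_z>0$. By Lemma 1(3), for an edge $e=zy$,
$$
\partial_{J_e}D=\langle\sigma_z\sigma_y\rangle_{J,\nu-w}-\langle\sigma_z\sigma_y\rangle_{J,0}\le M_zM_y .
$$

Call $z\in S$ active if it meets an edge with $J_e>0$. If $J\ne0$, some active vertex has $M_z=0$. This is clear if $w_z>0$ at an active vertex. Otherwise $w$ is supported on isolated vertices, so GKS gives $M_z\ge0$ at every active vertex, and hence $M_z=0$.

Thus, whenever $J\neq0$, some edge has $J_e>0$ and $\partial_{J_e}D\le0$. For every $\epsilon>0$ the maximum of $D(J)-\epsilon\sum_eJ_e$ is therefore attained at $J=0$. Letting $\epsilon\to0$, the value of $D$ at the original couplings is at most $D(0)$.

At $J=0$ the two supports are disconnected, so $D(0)\le F_0(\mu)+F_0(\mu')$. GKS bounds this by $F(\mu)+F(\mu')$, which proves (4.2).

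By FKG,
$$
F(\nu-w)-F(\nu)\ge\sum_i\log\langle e^{-w1_{S_i}\cdot\sigma}\rangle_\nu .
$$
Fix $i$ and write $w1_{S_i}\cdot\sigma=tX$, with $t\ge0$ and $\langle X^2\rangle=1$. Then $a:=\langle X\rangle_\nu\in[0,a_i]$, and $\mathrm{Var}_\nu X\ge1-a^2$ by GKS. Using $e^x\ge1+x+x^2/2+x^3/6$ and GHS,
$$
\varphi(t):=\log\langle e^{-tX}\rangle_\nu\ge-ta+\log\big(1+t^2(1-a^2)/2\big).
$$
On $[0,1]$ this is at least $-ta+t^2/4\ge-a^2$. Also $\varphi(1)>0=\varphi(0)$, so convexity gives $\varphi\ge0$ on $[1,\infty)$. Hence $F(\nu-w)\ge F(\nu)-\sum_ia_i^2$, and (4.2) finishes part 1.

**Part 2.** Suppose $S$ separates vertices $x,y\notin S$. Apply part 1 to the fields $\epsilon\lambda1_{\{x\}}$ and $\epsilon\lambda^{-1}1_{\{y\}}$, let $\epsilon\to0$, and optimize over $\lambda$. This gives
$$
G(x,y)\le4\,\|G(x,\cdot)\|_S\,\|G(y,\cdot)\|_S.\tag{4.3}
$$

Add two vertices $\mathfrak g,\mathfrak g'$, joined to the graph with couplings $\mu$ and $\mu'$. In this zero-field model, $p=p(\mu,\mu')$ is the correlation of the two new spins. Let $f(z)$ and $f'(z)$ be their correlations with $\sigma_z$. Adding the vertices increases $G$, so (4.3) gives $p\le4\|f\|_S\|f'\|_S$, with the original norms.

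Conditioning both new spins to be plus shows that $M(\mu+\mu')=(f+f')/(1+p)$. Hence $\|f\|_S$ and $\|f'\|_S$ are at most $2(a+a')<1/5$.

Now condition only on $\sigma_{\mathfrak g'}=1$. The covariance of $\sigma_{\mathfrak g}$ and $\sigma_z$ becomes $f(z)-pf'(z)$. By GHS it is at most its value with $\mu'$ removed, which is $M_z(\mu)$. Therefore
$$
\|f\|_S\le a+p\|f'\|_S\le a+\tfrac4{25}\|f\|_S .
$$
The symmetric bound holds for $f'$, so $p\le4(25/21)^2aa'\le6aa'$. ∎

### 4.3 Proof of Proposition 2

Take $x_B=0$ and let $S_\rho=\{z:|z|=\rho\}$. Proposition 1 extends to finitely supported fields on $\mathbb Z^d$ by taking a limit of free boxes.

**Step 1.** We show that $I(\mu,\mu')\le C$ for every $\mu'\ge0$ vanishing on $\Lambda_{3r}(0)$. This step is the ratio bound of [13].

On $S_{2r}$ we have $M(\mu+\mu')\le C\sqrt{g(r)}$. Cut $S_{2r}$ into $C\lambda^{d-1}$ patches of diameter at most $r/\lambda$. By (3.3), each patch has $a_i\le C\lambda^{-\alpha/2}$, which is less than $1/8$ for a large constant $\lambda$. Proposition 1(1) gives the claim when $r\ge\lambda$. For $r<\lambda$, subadditivity gives $I\le r^d\log2$.

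**Step 2.** We find a layer, at a bounded multiple of $r$, on which $\mu$ is weak.

For $j$ with $2^j\ge8d$, let $a_j=\|M(\mu)\|_{S_{2^jr}}$. Choose a maximizing $w_j$ with $w_j\cdot Gw_j=1$. Its total mass is at most $Cg(2^jr)^{-1/2}$. By (3.3),
$$
w_j\cdot Gw_k\le C2^{-\alpha|j-k|/2}.
$$
For any finite set of indices, put $\mu'=t\sum_ja_jw_j$. Jensen's inequality gives $F(\mu+\mu')-F(\mu)\ge t\sum a_j^2$, and GHS gives $F(\mu')\le Ct^2\sum a_j^2$. Taking $t$ to be a small constant, Step 1 yields $\sum_ja_j^2\le C$.

So there is $\rho\in[8dr,Cr]$ such that $a:=\|M(\mu)\|_{S_\rho}<1/20$. By Lemma 4 and (3.3), also $a\le C\theta_B(\mu)$.

**Step 3.** Let $\mu'$ be a constant field on $S_{R+1}$. If $K$ is large, $M(\mu')\le C\sqrt{g(R)}$ on $S_\rho$, and hence
$$
\|M(\mu')\|_{S_\rho}\le C\sqrt{g(R)/g(r)}<1/20 .
$$
Proposition 1(2) gives $p(\mu,\mu')\le C\theta_B(\mu)\sqrt{g(R)/g(r)}$. As the constant field tends to infinity, $p(\mu,\mu')\to p_R(\mu)$. Since $\theta_B\le C$, enlarging $K$ makes the bound at most $1/2$. ∎

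### 4.4 Proof of Theorem 2

#### 4.4.1 Verification of (P1)

Fix a power of two $K_1\ge16K$. Call boxes $B,B'\in\mathcal D$ of the same side $r$ *far* if $D=|x_B-x_{B'}|\ge K_1r$. We claim that in this case
$$
I_\Lambda(\mu1_B,\mu'1_{B'})\le C\,\theta_B(\mu)\,\theta_{B'}(\mu')\,\frac{g(D)}{g(r)}.\tag{4.4}
$$

Condition on the spins outside the boxes of radius $R=\lfloor D/8\rfloor$ around $x_B$ and $x_{B'}$. The two interiors become independent. Let $f$ and $f'$ be the conditional expectations of $e^{\mu1_B\cdot\sigma}$ and $e^{\mu'1_{B'}\cdot\sigma}$.

By FKG, $f$ lies between its values for minus and plus boundary conditions. These are proportional to $1-p$ and $1+p$, where $p=p_R(\mu1_B)$. The same holds for $f'$, with $p'$. A covariance is at most a quarter of the product of the two ranges, so
$$
e^{I_\Lambda}-1=\frac{\mathrm{Cov}(f,f')}{\mathbb Ef\,\mathbb Ef'}\le\frac{pp'}{(1-p)(1-p')}\le4pp'.
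$$
Proposition 2 now gives (4.4).

By subadditivity, $I_\Lambda(\mu,\mu')$ is at most the sum of $I_\Lambda(\mu1_B,\mu'1_{B'})$ over pairs of boxes of side $r_*$. Replace each pair that is not far by all pairs of its children, and repeat down to side $2$.

For a far pair use (4.4). For a remaining pair of side $2$ use (3.1), together with $\theta_B(\mu)\ge c\tanh\mu_x$ for $x\in B$. Each pair thus contributes at most $C\theta_B(\mu)\theta_{B'}(\mu')$. Each box occurs in a bounded number of pairs, so the resulting matrix $\Gamma$ has bounded norm.

#### 4.4.2 Verification of (P2)

For $B$ of side $r$, put $R=(K_2+\frac12)r$, where $K_2$ is a large integer chosen below. Define
$$
U_B=\{z:|z-x_B|<R\},\qquad \partial U_B=\{z:|z-x_B|=R\}.
$$
We take $K_*\ge8(K_2+1)$, so that these sets fit in $\Lambda$.

**Step 1: one sign.** Fix any boundary condition $\tau$ on $\partial U_B$. Write $\nu=\mu1_B$, $Y=Y_B$ and $\theta=\theta_B(\mu)$. Superscripts denote boundary conditions on $U_B$.

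Integrating Lemma 3 along the fields $t\nu$, $0\le t\le1$, gives
$$
\langle Y\rangle^\tau_\nu-\langle Y\rangle^\tau\ge\langle Y\rangle^+_\nu-\langle Y\rangle^+ .
$$
With $H=\nu\cdot\sigma$ and $p=p_{R-1}(\nu)$,
$$
\langle Y\rangle_\nu^+=\frac{\langle Y\cosh H\rangle^++\langle Y\sinh H\rangle^+}{(1+p)\langle\cosh H\rangle^+}\ge\frac{\langle Y\rangle^++\theta}{1+p}.
$$
Both terms are bounded by GKS. For the second, note that $\langle\sigma_y\sinh H\rangle^+/\langle\cosh H\rangle^+$ is the correlation of $\sigma_y$ with an added vertex coupled through $\nu$. It is at least its infinite volume value $M_y(\nu)$.

Proposition 2 and (3.2) give $p\langle Y\rangle^+\le C\theta g(R)/g(r)$. This is at most $\theta/2$ once $K_2$ is large. So for every $\tau$,
$$
\langle Y\rangle^\tau_\nu-\langle Y\rangle^\tau\ge\theta/4.\tag{4.5}
$$

We next pass to a bounded statistic. Let $Z=Y-\langle Y\rangle^\tau$ and
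$$
\Delta(t)=\mathbb P_\nu^\tau(Z>t)-\mathbb P_0^\tau(Z>t).
$$
By FKG, $\Delta\ge0$, and (4.5) says that $\int\Delta\ge\theta/4$.

Lemma 1(3) has two consequences here. First, $Y$ has bounded variance in every field, so $\langle e^{\pm Z}\rangle^\tau\le C$. Second, in every background field, adding $\nu$ raises the mean of $Y$ by at most $2\theta$. Integrating the latter along the tilts by $tY$ gives
$$
\big|\log\langle e^{\pm Z}\rangle_\nu^\tau-\log\langle e^{\pm Z}\rangle^\tau\big|\le2\theta .
$$
Since $\theta\le C$, it follows that
$$
\int e^{\pm t}\Delta(t)\,dt=\big|\langle e^{\pm Z}\rangle^\tau_\nu-\langle e^{\pm Z}\rangle^\tau\big|\le C\theta .
$$
Thus $\int_{-T}^T\Delta\ge\theta/8$ for a large constant $T$.

Let $\psi(z)=\max(-T,\min(z,T))/(2T)$. Given the spins on $\partial U_B\cup T_B$, draw a sign $\xi_B$ with mean $\psi(Z)-\langle\psi(Z)\rangle^\tau$. Conditionally on $\tau$, this sign is uniform under the null. Under the field $\nu$ its mean is at least $\theta/(16T)$. By FKG the same lower bound holds under the full field $\mu$.

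**Step 2: the coloring.** Order $\mathcal D$ by decreasing side. Say that an earlier box $B'$ *obstructs* $B$ if $\partial U_{B'}\cup T_{B'}$ meets $U_B$. For each side $r'$, a bounded number of boxes obstruct $B$.

Only a bounded number of sides occur. Indeed, $\partial U_{B'}\cup T_{B'}$ lies in coordinate planes at odd multiples of $r'/2$. Two parallel such planes, belonging to sides $r'<r''$, are at distance at least $r'/2$. So for each coordinate direction, at most one side $r'>4R$ has a plane meeting $U_B$.

Each box therefore has boundedly many obstructors. Greedy coloring uses boundedly many colors and gives each box a color different from those of its obstructors.

Go through one color class in order. For each $B$, reveal the spins on $\partial U_B$, then those on $T_B$, and draw $\xi_B$. No site of $U_B$ has been revealed before. By the Markov property, Step 1 applies conditionally on the whole past.

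The signs are therefore independent and uniform under $\mathbb P_0$. Under $\mathbb P_\mu$ their successive conditional means are at least $\theta_B(\mu)/(16T)$. This gives the required domination. ∎

### 4.5 Proof of Theorem 3

Put
$$
t=\tanh A,\qquad u=st\sqrt{g(L)},\qquad v(r)=r^3\sqrt{g(r)}.
$$
By (3.3), $c(R/r)^2\le v(R)/v(r)\le(R/r)^3$ for $r\le R$. Note that $tv(L)=un/s$.

Both parts use the side $\ell$ at which a solid block of signal saturates. Given a cap $\ell_{\max}$, let $\ell$ be the largest power of two in $[2,\ell_{\max}]$ with $tv(\ell)\le v(2)$. If $\ell\le L$ then
$$
u\le Cs/\ell^3.\tag{4.6}
$$
If moreover $2\ell\le\ell_{\max}$, then $tv(\ell)\ge c$.

#### 4.5.1 The Lower Bound

We use a random hierarchical support, in the spirit of the random path priors of [4]. Let $b=2^{C_2m}$, with $C_2$ a large integer. Fix a small $\epsilon>0$, take $\ell_{\max}=\epsilon L$, and put $r_j=\ell b^j$.

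A level $0$ set is a full dyadic box of side $\ell$. To build a level $j+1$ set in a dyadic box of side $r_{j+1}$, let $k$ be the least power of two with
$$
k^3\ge2\sqrt{g(r_j)/g(r_{j+1})}.
$$
By (3.3),
$$
k^6\le Cg(r_j)/g(r_{j+1})\le Cb^2,\qquad k\ge cb^{1/6}.
$$
Divide the box into $k^3$ cells. Independently in each cell, choose a uniform point of $K_1r_j\mathbb Z^3$ in the central cube of half the side. Place an independent level $j$ set in the box of side $r_j$ with that corner. Any two distinct boxes that can be chosen in this way are far.

The size $N_j$ of a level $j$ set is deterministic, and
$$
N_j\sqrt{g(r_j)}\ge2^jv(\ell).\tag{4.7}
$$

Put the field $A$ on these sets. Let $Z_j$ be the value of $\mathbb Ee^{mI_\Lambda}$ for two independent level $j$ sets in the same box, maximized over the location of the box. By (3.1), $Z_0\le\exp(Cmt^2v(\ell)^2)\le e^{Cm}$.

Consider two independent level $j$ sets, each placed as above in one cell of side $\rho$. Their boxes coincide with probability at most $C(r_j/\rho)^3$. Otherwise (4.4) gives $I_\Lambda\le Cg(D)/g(r_j)$, and the average of $g(D)$ is at most $Cg(\rho)$. Since $e^{Cmx}\le1+e^{Cm}x$ on $[0,1]$,
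$$
\mathbb Ee^{mI_\Lambda}\le1+CZ_j(r_j/\rho)^3+e^{Cm}\frac{g(\rho)}{g(r_j)}.\tag{4.8}
$$

For two level $j+1$ sets, split $I_\Lambda$ over pairs of cells by subadditivity. By (4.4), pairs of distinct cells contribute in total at most
$$
Ck^6g(r_{j+1})/g(r_j)\le C .
$$
The $k^3$ terms from equal cells are independent, and each obeys (4.8) with $\rho=r_{j+1}/k$. We have $k^3(k/b)^3\le C/b$, and by (3.3),
$$
k^3\frac{g(r_{j+1}/k)}{g(r_j)}\le Ck^5\frac{g(r_{j+1})}{g(r_j)}\le\frac Ck .
$$
So, for an absolute constant $C_1$ that also satisfies $Z_0\le e^{C_1m}$,
$$
\log Z_{j+1}\le C_1m+C_1Z_j/b+e^{C_1m}b^{-1/6}.
$$
For $C_2$ large, induction gives $Z_j\le e^{C_1m+1}$ for all $j$.

Let $J$ be the largest index with $r_J\le\epsilon L$. Place one level $J$ set at random, using $\Lambda$ as the cell. By (4.8) with $\rho=L$, the $\chi^2$ divergence is at most $e^{Cm}\epsilon$.

If $s\le N_J$, retain $s$ of its sites. This does not increase $I_\Lambda$, so (2.1) gives
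$$
\mathrm{Risk}_m\ge1-e^{Cm}\sqrt\epsilon .
$$

It remains to consider $s>N_J$. Below, $c'$ may depend on $m$ and $\epsilon$.

Suppose first that $2\ell\le\epsilon L$. Then (4.7) gives $u\ge c'2^J\ge c'(L/\ell)^{1/(C_2m)}$. By (4.6), $(L/\ell)^3\ge cun/s\ge c'n/s$. Hence
$$
u\ge c'(n/s)^{1/(3C_2m)}.
$$
With $c=1/(3C_2)$ in the theorem, this contradicts the hypothesis for large $n$.

Suppose instead that $2\ell>\epsilon L$. Then $s\ge c'n$, so the hypothesis gives $tv(L)\to0$. For a fixed support, (3.1) gives $I_\Lambda\le Ct^2v(L)^2\to0$, and the risk tends to one.

Letting $\epsilon\to0$ proves part 1.

#### 4.5.2 The Upper Bound

By Theorem 2 it suffices to show that $\Psi(\lambda)\to\infty$, where $\lambda=cm$. Take $\ell_{\max}=r_*$. Since $tv(L)\to\infty$, eventually $2\ell\le r_*$, and so $tv(\ell)\ge c$. Hence $L/\ell\le Cun/s$. The number $N$ of dyadic sides in $[\ell,r_*]$ therefore satisfies
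$$
N\le C+C\log(un/s).\tag{4.9}
$$

**Step 1: a lower bound on the profile.** For $\nu\ge0$ supported in $B\in\mathcal D$, of side $r$, define
$$
W_\nu(x)=\sum_{B':\,x\in B'\subset B}g(r_{B'})\,\nu(B')^2 .
$$
The sum runs over dyadic boxes, including single sites. Here $r_{B'}$ is the side of $B'$ and $\nu(B')$ is its mass.

Apply Lemma 5 at $y\in T_B$, where $G(x,y)\asymp g(r)$ for all $x\in B$. In Lemma 1(4), pair the two most distant points among $x_1,x_2,x_3$. A triple of diameter less than $\rho$ lies in mutually adjacent or equal dyadic boxes of side $\rho$. Grouping triples by their diameter, the cubic term is at most
$$
Cg(r)\sum_{B'\subset B}g(r_{B'})\nu(B')^3=Cg(r)\sum_x\nu_xW_\nu(x).
$$
So there is a constant $\kappa\in(0,1)$ such that
$$
W_\nu\le\kappa\ \text{ on }B\quad\Longrightarrow\quad\langle Y_B\rangle_\nu\ge c\sqrt{g(r)}\,\nu(B).\tag{4.10}
$$

Fix $\mu\in\Xi(s,A)$. We use a nonlinear capacity recursion on the dyadic tree, of the type studied by Pemantle and Peres [19]. For single sites put $\phi(\{x\})=\sqrt\kappa\,t\,1_{\mu_x>0}$. For a box $B$ of side $r$, let $\Sigma_B$ be the sum of $\phi$ over its children, and set
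$$
\phi(B)=\frac{\Sigma_B}{\sqrt{1+g(r)\Sigma_B^2/\kappa}},\qquad\vartheta_B=\phi(B)\sqrt{g(r)/\kappa}\le1 .
$$

For each $B$ there is a field $\nu\le\mu1_B$ of mass $\phi(B)$ with $W_\nu\le\kappa$. To see this by induction, multiply the sum of the children's fields by $\phi(B)/\Sigma_B$. The resulting potential is at most
$$
\kappa\phi(B)^2/\Sigma_B^2+g(r)\phi(B)^2=\kappa .
$$
By (4.10) and GKS, $\theta_B(\mu)\ge c\vartheta_B$.

Since $g(r)\Sigma_B^2/\kappa\le64$, we have $\phi(B)\ge\Sigma_Be^{-C\vartheta_B^2}$. Also $\vartheta_B\le tv(r)$. So along any chain of nested boxes, the sides $r\le\ell$ contribute at most $C$ to $\sum\vartheta_B^2$. Iterating up to side $\ell$ gives
$$
\sum_{B\text{ of side }\ell}\theta_B(\mu)\ge c\,st\sqrt{g(\ell)}.\tag{4.11}
$$

Iterate further, up to the boundedly many boxes of side $r_*$. Using $\vartheta_B\le1$ there, we get $u\le Ce^{CE}$, where $E$ is the maximum of $\sum\vartheta_B^2$ over nested chains with sides from $\ell$ to $r_*$. Every $\mu\in\Xi(s,A)$ thus has such a chain with
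$$
\sum_{B\text{ in the chain}}\theta_B(\mu)^2\ge c\log u-C.\tag{4.12}
$$

**Step 2: every prior has a large overlap moment.** First, Jensen's inequality, Cauchy–Schwarz and (4.11) give
$$
\log\mathbb Ee^{\lambda\theta\cdot\theta'}\ge\lambda\|\mathbb E\theta\|^2\ge c\lambda(st)^2g(\ell)\frac{\ell^3}n\ge c\lambda\frac{us}n.\tag{4.13}
$$
The last step uses $tv(\ell)\ge c$ and (4.6).

Second, give each $\mu$ a label. It consists of a chain satisfying (4.12) and the integer vector $k=(\lfloor\sqrt\lambda\,\theta_B\rfloor)$ along that chain. Since $\lfloor x\rfloor^2\ge x^2/2-1$,
$$
\|k\|^2\ge\tfrac\lambda2(c\log u-C)-N .
$$
Two fields with the same label have $\lambda\theta\cdot\theta'\ge\|k\|^2$. If $q_a$ is the prior mass of label $a$, Cauchy–Schwarz gives
$$
\mathbb Ee^{\lambda\theta\cdot\theta'}\ge\sum_aq_a^2e^{\|k_a\|^2}\ge\Big(\sum_ae^{-\|k_a\|^2}\Big)^{-1}.
$$
There are at most $e^{CN}$ chains, and $\sum_{k\in\mathbb Z^N}e^{-\|k\|^2/2}\le e^{CN}$. With (4.9) we obtain
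$$
\log\Psi(cm)\ge c_3m\log u-C_3\log(un/s)-C_3m,\tag{4.14}
$$
for absolute constants $c_3,C_3>0$.

Let $m_0=2C_3/c_3$ and assume $u\gg(n/s)^{m_0/m}$. If $m\ge m_0$, the right side of (4.14) tends to infinity. If $m<m_0$, then $u\gg n/s$, and the right side of (4.13) tends to infinity. This proves part 2 with $C=m_0$. ∎
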